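\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{The Weighted de Rham Index at All Weights,\\ With and Without Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $d+\delta_k$ on forms with weight $k^{2\rho}$ on a manifold of bounded geometry. For periodic ends, Miller computed its index for large and small $k$. Mrowka, Ruberman and Saveliev computed it for all Fredholm $k$ when the coefficients are complex numbers. We replace periodicity by a bound on the volumes of the slices of $\rho$. The operator is then Fredholm for large $k$ if and only if the rational homology is finite dimensional and $\rho$ has finite depth. In that case we find all Fredholm weights and the index at each. With coefficients in a group $C^*$-algebra, we extend Miller's theorem to uniformly tame ends, and find all Fredholm weights and indexes for periodic coverings.

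The hypotheses cannot simply be dropped. Miller's $C^*$-algebraic theorem is false without a condition on fundamental groups, even for a manifold of finite homotopy type. There is also a contractible manifold of bounded geometry whose weighted cohomology is infinite dimensional for every weight.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M^n$ be a connected, oriented, noncompact manifold of bounded geometry, and $\rho\ge0$ a proper smooth function with bounded gradient. For $k>0$ let $\delta_k$ be the formal adjoint of $d$ for the measure $k^{2\rho}dx$, and $\bar D_k$ the closure of $d+\delta_k$. The forms take values in the canonical flat bundle $\psi$ with fiber $A=C^*(\pi)$, the full $C^*$-algebra of the group $\pi$ of a regular covering $\tilde M\to M$. The Fredholm property is that of Mi\v{s}\v{c}enko and Fomenko, and indexes lie in $K_0(A)$. If the chain complex $C_*(M;\psi)$ is finitely dominated, its Euler characteristic is written $\chi_A(M)$. It reduces to the finiteness obstruction in $\tilde K_0(A)$.

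Miller \cite{mil} considered manifolds with finitely many quasi-periodic ends. These are ends quasi-isometric to ends of infinite cyclic coverings $\bar N\to N$ of closed manifolds. He showed that if $C_*(M;\psi)$ is finitely dominated, then for large $k$ the operator $\bar D_k$ is Fredholm and $\Ind\bar D_k^{even}=(-1)^n\chi_A(M)$. For nontrivial $\pi$ the proof assumes
\[
\mathcal G:\qquad \pi_1(N)=\pi_1(\bar N)\times\Z\quad\text{for each end.}
\]
For trivial $\pi$ and periodic ends, Mrowka, Ruberman and Saveliev \cite{mrs} found the exceptional weights and the index at all the others. Theirs is the strongest later result known to us.

Our first theorem removes periodicity from both of these results when $\pi$ is trivial, and includes a converse. In Theorems \ref{A}--\ref{C}, $M$ is equipped with a bounded geometry triangulation. We say that $\rho$ has \emph{bounded slices} if the volumes of the sets $\rho^{-1}[a,a+1]$ are bounded. It has \emph{finite depth} if there is $R$ such that, for all $a$, every rational cycle in $\{\rho\le a\}$ which bounds in $M$ bounds in $\{\rho\le a+R\}$. Let
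\[
\HH_j=\varprojlim_a H_j(\{\rho\ge a\};\C)
\]
be the homology of the ends. For $v\in\HH_j$ let $|v|_a$ be the least $\ell^2$ norm of a cycle representing $v$ in the cross-section at height $a$. We call $k$ \emph{regular} if each $\HH_j$ has a splitting $S_j\oplus S_j'$ such that $k^a|v|_a$ decays at a uniform exponential rate on $S_j$ and grows at a uniform exponential rate on $S_j'$. These notions are made precise in Section \ref{s3}.

\begin{theorem}\label{A}
Let $\pi$ be trivial and let $\rho$ have bounded slices. There is $k_0\ge1$, depending only on a bound for the number of simplexes in a slice, with the following properties.
\begin{enumerate}
\item For each $k\notin[1/k_0,k_0]$, $\bar D_k$ is Fredholm if and only if $H_*(M;\Q)$ is finite dimensional and $\rho$ has finite depth.
\item Suppose these two conditions hold. Then $\nu=\sum_j\dim\HH_j$ is finite, and $\bar D_k$ is Fredholm exactly when $k$ is regular. The remaining $k$ form at most $\nu$ compact intervals. For regular $k$,
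\[
\Ind\bar D_k^{even}=(-1)^n\Big(\chi(M)-\sum_j(-1)^j\dim S_j\Big).
\]
All $S_j$ vanish if $k>k_0$.
\end{enumerate}
\end{theorem}

For general $\pi$ the substitute for periodicity is \emph{uniform tameness}. It asks for a bounded chain homotopy, changing $\rho$ by a bounded amount, which pushes all distant chains inward (Definition \ref{tame}). The slices need not be bounded.

\begin{theorem}\label{B}
If $(M,\psi)$ is uniformly tame, then $C_*(M;\psi)$ is finitely dominated and $\bar D_k$ is Fredholm for all sufficiently large or small $k$. The index of $\bar D_k^{even}$ is $(-1)^n\chi_A(M)$ for large $k$, and $\chi_A(M)$ for small $k$.
\end{theorem}

Now let the ends be quasi-periodic. The covering $\tilde M$ is \emph{periodic} on an end if the kernel of the holonomy $r:\pi_1(\bar N)\to\pi$ is normal in $\pi_1(N)$. This holds under $\mathcal G$, and also whenever $r$ is injective. Let $\Gamma$ be the image of $r$. The covering translation acts semilinearly on the chains of $\bar N$ over $C^*(\Gamma)$. We call this action \emph{hyperbolic at $k$} if, up to homotopy, it splits into parts $P_<$ and $P_>$ with growth rates less than $k$ and greater than $k$ (Definition \ref{hyp}).

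\begin{theorem}\label{C}
Let $M$ have finitely many quasi-periodic ends, on each of which the covering is periodic. Suppose that $C_*(M;\psi)$ is finitely dominated. Then $(M,\psi)$ is uniformly tame. For every $k>0$, $\bar D_k$ is Fredholm if and only if the translation of each end is hyperbolic at $k$. In that case
\[
\Ind\bar D_k^{even}=(-1)^n\Big(\chi_A(M)-\sum_{\mathrm{ends}}\chi\big(P_>\otimes_{C^*(\Gamma)}A\big)\Big)\in K_0(A).
\]
\end{theorem}

One would like to omit the hypotheses on the ends altogether. In \cite{mil2} Miller left open whether, on a manifold with finitely generated homology, \emph{some} weight makes weighted cohomology equal to de Rham cohomology. He also left open Bueler's conjecture \cite{bue} that the heat kernel is such a weight, for this class of manifolds. (Carron's counterexamples \cite{car} have infinitely generated homology.) In addition, the $C^*$-algebraic theorem of \cite{mil} is stated without $\mathcal G$, which is introduced there to avoid twisted group rings. All three of these statements fail.

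\begin{theorem}\label{D}
Let $n\ge6$.
\begin{enumerate}
\item There is a contractible complete $n$-manifold of bounded geometry such that, for every smooth positive function $\phi$, the operator $d+\delta_\phi$ for the measure $\phi^2dx$ is not Fredholm, and the weighted $\mathcal L^2$ cohomology is infinite dimensional.
\item There is an oriented $n$-manifold $M$ with one periodic end, homotopy equivalent to a finite complex, such that with $\pi=\pi_1(M)$ the operator $\bar D_k$ is Fredholm for no $k>0$.
\item There is also an example with $\pi_1(M)=\Z$, if finite homotopy type is weakened to finite domination of $C_*(M;\psi)$.
\end{enumerate}
\end{theorem}

Section \ref{s1} recalls the passage from forms to simplicial chains, which we take from \cite{mil}. Section \ref{s2} proves Theorem \ref{B}. Section \ref{s3} proves Theorem \ref{A} by reducing to a difference equation; the converse comes from the integrality of the boundary operator. Section \ref{s4} proves Theorem \ref{C}. Section \ref{s5} proves Theorem \ref{D}, and gives a nonzero reduced index for a torsion-free group. Section \ref{s6} discusses earlier work and the limits of the results.

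\section{Chains and weights}\label{s1}

This section fixes notation and reduces Theorems \ref{A}--\ref{C} to statements about chain complexes. All complexes have finitely many nonzero degrees. A \emph{finite} complex consists of finitely generated projective modules.

\subsection{}

Let $K$ be a bounded geometry triangulation of $M$ \cite[Definition 2.14]{mil}. Thus its vertex stars contain boundedly many simplexes, and $K\to M$ is bi-Lipschitz. For quasi-periodic ends we use a periodic triangulation, as in \cite[Section 3.1]{mil}. After subdivision, $\rho$ varies by less than $1$ on each simplex.

The \emph{level} of a simplex is the largest of the integer parts of $\rho$ at its vertices. The faces of a simplex of level $a$ have level $a$ or $a-1$. The simplexes of level $\le a$ form a finite subcomplex $K_a$. We write $C=C_*(K;\psi)=\bigoplus_aC^a$, where $C^a$ is spanned by the simplexes of level $a$.

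More generally, let $X=\bigoplus_{a\in\Z}X^a$ be an algebraic sum of finitely generated projective Hilbert modules. Its completion for the inner product $\sum k^{2a}\langle x_a,y_a\rangle$ is $X_{(k)}$. If $k$ is used for $a<0$ and $k'$ for $a\ge0$, the completion is $X_{(k,k')}$.

A homomorphism is a \emph{band operator} if its components $X^a\to Y^b$ are uniformly bounded and vanish for $|a-b|$ large. It extends adjointably to all these completions. If it shifts levels by exactly $q$, its $k$-norm is $k^q$ times its unweighted norm. Band complexes, homotopies and equivalences are those given by band operators. $C$ is a band complex.

\subsection{}

\begin{lemma}\label{fred}
Let $X$ be a complex of countably generated Hilbert $A$-modules with adjointable differential, and put $\Theta=\partial+\partial^*$. The following are equivalent.
\begin{enumerate}
\item There is an adjointable $G$ of degree one with $1-\partial G-G\partial$ compact.
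\item $\Theta$ is invertible modulo compact operators.
\item $X$ is equivalent to a finite complex by bounded maps and homotopies.
\item The same holds with adjointable maps and homotopies.
\end{enumerate}
Also, $X$ has an adjointable contraction if and only if $\Theta$ is invertible.
\end{lemma}

\begin{proof}
For the equivalence of (1), (3) and (4) see \cite[Propositions 3.2, 3.9]{km} and \cite[Lemma 1.3]{mil}. For the rest, represent the adjointable operators, or their quotient by the compacts, faithfully on a Hilbert space. A contraction makes the resulting complex exact, and then $\Theta$ is invertible. Conversely, $\partial^*\Theta^{-2}$ is a contraction.
\end{proof}

Such an $X$ is called \emph{Fredholm}, and $G$ a \emph{parametrix}. Any complex of $A$-modules quasi-isomorphic to a finite complex has an Euler characteristic in $K_0(A)$, additive in short exact sequences. If such a complex consists of projective modules, it is finitely dominated.

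\begin{proposition}[Miller]\label{red}
$\bar D_k$ is Fredholm if and only if $C_{(k)}$ is, and then
\[
\Ind\bar D_k^{even}=(-1)^n\chi(C_{(k)}).
\]
Moreover $\bar D_k$ is Fredholm if and only if $\bar D_{1/k}$ is, and their indexes differ by the factor $(-1)^n$.
\end{proposition}

\begin{proof}
We use the following results of \cite{mil}, none of which involves periodicity. The weighted de Rham complex is boundedly equivalent to the weighted simplicial cochains (Theorem 2.17). Poincar\'e duality is a band equivalence from cochains to chains, replacing degree $j$ by $n-j$ (Section 2.5). The weighted de Rham complex is isomorphic to a complex whose $\Theta$ is $\bar D_k(1+\bar D_k^2)^{-1/2}$ (Section 1.4). If this $\Theta$ is Fredholm, the index of its even part is the Euler characteristic (Proposition 1.4). Now apply Lemma \ref{fred}. The last assertion is proved in \cite[Section 1.4]{mil}.
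\end{proof}

\section{Uniform tameness}\label{s2}

\begin{definition}\label{tame}
$(M,\psi)$ is \emph{uniformly tame} if there is a band operator $H$ of degree one on $C$ such that $E=1-\partial H-H\partial$ maps $C^a$ into $\bigoplus_{b<a}C^b$ for all large $a$.
\end{definition}

The existence of such a level-lowering map homotopic to the identity is invariant under band equivalence. Indeed, if $f$ and $g$ are inverse band equivalences, then $gE^qf$ is band homotopic to the identity, and lowers levels when $q$ is large.

\begin{lemma}\label{push}
Let $X$ be a band complex, $\hat X$ one of its completions, $H$ a band operator of degree one, and $E=1-\partial H-H\partial$. Let $F$ be a sum of finitely many $X^a$ with $EF\subset F$. Suppose that $E$ is locally nilpotent on $X/F$ and has norm less than $1$ on $\hat X/F$. Then $\hat X$ is Fredholm and $X\to\hat X$ is a quasi-isomorphism. Hence $X$ is finitely dominated and $\chi(X)=\chi(\hat X)$.
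\end{lemma}

\begin{proof}
Modulo compact operators, $E$ has norm less than $1$. Since it commutes with $\partial$, a lift of $H(1-E)^{-1}$ is a parametrix. The map $1-E$ is bijective on $X/F$ and on $\hat X/F$, and therefore on $\hat X/X$. It is also nullhomotopic on $\hat X/X$. Thus this quotient is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For large $a$, the module $F=\bigoplus_{b\le a}C^b$ is $E$-invariant, and $E$ strictly lowers levels on $C/F$. Its norm on $C_{(k)}/F$ is at most $\|E\|\sum_{q\ge1}k^{-q}$, where $\|E\|$ is the unweighted norm. So Lemma \ref{push} applies for $k>1+\|E\|$. Proposition \ref{red} finishes the proof.
\end{proof}

\section{Homology of slices}\label{s3}

In this section $A=\C$ and $\rho$ has bounded slices. We prove Theorem \ref{A}. Let $\mathcal F$ be the condition that $H_*(M;\Q)$ is finite dimensional and $\rho$ has finite depth. The sets $\{\rho\le a\}$ may be replaced by the $K_a$ in this condition.

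\subsection{}

Let $W_a$ be the union of the closed simplexes of level $a$. Put $V_a=W_a\cap W_{a+1}$ and $K^a=\bigcup_{b\ge a}W_b$. Note that $W_a$ and $W_b$ are disjoint for $|a-b|\ge2$, so
\begin{equation}\label{inter}
K^{a+2}\subset M-K_a\subset K^{a+1}.
\end{equation}

Order the vertices of $K$. The $W_a$ contain boundedly many simplexes. So the ordered complexes $V_a$, $W_a$ and their inclusions fall into finitely many isomorphism types. For each type of complex choose a basis of integral homology modulo torsion, declared orthonormal. Choose also an equivalence between its chains and its homology over $\C$.

Fix a degree $j$, and let $X_a=H_j(V_a;\C)$, $Y_a=H_j(W_a;\C)$. The inclusions give $\beta_a:X_a\to Y_a$ and $\gamma_a:X_{a-1}\to Y_a$. Define
\[
T:\bigoplus_aX_a\to\bigoplus_aY_a,\qquad (Tx)_a=\beta_ax_a-\gamma_ax_{a-1}.
\]
The Mayer--Vietoris sequence
\[
0\to\bigoplus_aC_*(V_a)\to\bigoplus_aC_*(W_a)\to C\to0
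\]
is split, as a sequence of modules, by band operators. Replacing each summand by its homology, we obtain a band equivalence between $C$ and the sum over $j$ of the two-term complexes $T$, placed in degrees $j+1$ and $j$. Truncations of $T$ compute the homology of $K_a$ and $K^a$, compatibly with inclusions.

Thus $C_{(k)}$ is Fredholm exactly when every $T$ is Fredholm in the $k$-norms. Then $\chi(C_{(k)})$ is minus the alternating sum of their indexes.

The $\beta_a$ and $\gamma_a$ are integer matrices from a finite list. Let $m$ bound the dimensions of all $X_a$ and $Y_a$. Let $\Lambda\ge1$ bound the Euclidean lengths of the rows and columns of all the $T$. We set
\[
k_0=\Lambda^m.
\]

\subsection{}

The diagram $Y_0\leftarrow X_0\to Y_1\leftarrow X_1\to\cdots$ is a direct sum of \emph{intervals} \cite{bot}. An interval has one-dimensional spaces joined by identity maps in a finite or infinite range of consecutive positions, and is zero elsewhere. Call an endpoint closed if it is at some $Y_a$, and open if it is at some $X_a$. The finite intervals then have four types: $[\,]$, $(\,)$, $[\,)$ and $(\,]$. At most $m$ intervals pass through any position. In particular at most $m$ are infinite.

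On a finite interval, $T$ is the incidence matrix of a path with vertices $Y_a$ and edges $X_a$. It has one-dimensional cokernel for type $[\,]$ and one-dimensional kernel for type $(\,)$. It is bijective for the other two types.

\begin{lemma}\label{bars}
$\mathcal F$ holds if and only if there are finitely many intervals of types $[\,]$ and $(\,)$, and those of type $[\,)$ have bounded length. In that case those of type $(\,]$ have bounded length too.
\end{lemma}

\begin{proof}
The homology of $M$ is finite dimensional exactly when there are finitely many intervals of the first two types. The kernel of $H_*(K_a)\to H_*(M)$ is spanned by the intervals of type $[\,)$ cut by the truncation at $Y_a$. Each such class dies when its whole interval has been included. This proves the first statement.

Assume $\mathcal F$. There are $a_0$ and $R$ such that, for $a\ge a_0$, each cycle in $K_a$ is homologous in $K_{a+R}$ to a cycle in $K_{a_0}$. So a cohomology class on $K_{a+R}$ which vanishes on $K_{a_0}$ vanishes on $K_a$. By the duality $H^{n-i}(K_a)\cong H_i(M,M-K_a)$, a cycle in $M-K_{a+R}$ which bounds in $M-K_{a_0}$ bounds in $M-K_a$.

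An interval from $X_a$ to $Y_b$ gives a cycle in $W_b$ which bounds in $K^a$ but not in $K^{a+1}$. If $a\ge a_0+2$, it follows from \eqref{inter} that $b<a+R+2$. Only finitely many intervals begin earlier.
\end{proof}

We will use an elementary estimate twice.

\begin{lemma}\label{cramer}
Let $Q$ be an integer matrix with at most $s$ columns, whose rows have length at most $\Lambda$. Its kernel is spanned by integer vectors with entries bounded by $\Lambda^s$. If $Qx=y$ is solvable, it has a solution with entries bounded by $\Lambda^s\sum_i|y_i|$.
\end{lemma}

\begin{proof}
By Hadamard's inequality the minors of $Q$ are bounded by $\Lambda^s$. The nonzero ones have absolute value at least $1$. Apply Cramer's rule to a maximal nonsingular submatrix.
\end{proof}

\begin{proposition}\label{nec}
If $C_{(k)}$ is Fredholm for one $k>k_0$, then $\mathcal F$ holds.
\end{proposition}

\begin{proof}
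Intervals of type $(\,)$ give independent finitely supported elements of the kernel of $T$. Those of type $[\,]$ give independent finitely supported functionals annihilating its image. Hence there are finitely many of each.

An interval from $Y_a$ to $X_b$ gives a functional $\xi$ on $Y_a\oplus\dots\oplus Y_b$ such that $\xi|Y_a\ne0$ and $\xi T$ vanishes on $X_c$ for all $c\ne b$. These are integral linear equations in at most $s=m(b-a+1)$ unknowns. By Lemma \ref{cramer} we may choose $\xi$ integral, with entries bounded by $\Lambda^s$ and with $\xi|Y_a\neq0$. In the norms dual to the $k$-norms,
\[
\|\xi\|\ge k^{-a},\qquad \|\xi T\|\le \mathrm{const}\cdot\Lambda^sk^{-b}.
\]
So $\|\xi T\|/\|\xi\|\le\mathrm{const}\cdot(k_0/k)^{b-a}$.

If such intervals had unbounded length, we could choose disjoint ones with lengths tending to infinity. They would give an orthonormal sequence on which $T^*$ tends to zero. This is impossible for a Fredholm operator. Lemma \ref{bars} now applies.
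\end{proof}

\subsection{}

Assume $\mathcal F$ from now on. Let $R$ bound the number of levels met by any finite interval. Choose $a_1$ so that all infinite intervals begin, and all intervals of types $[\,]$ and $(\,)$ end, below level $a_1-2R-2$.

Call an object at level $a$ \emph{local} if it is determined by the matrices $\beta_b,\gamma_b$ with $b$ within a fixed distance of $a$. Local objects range over a finite set, so estimates for them are uniform in $a$.

For $a\ge a_1$ let $X_a'\subset X_a$ and $Y_a'\subset Y_a$ be spanned by the infinite intervals. For $a<a_1$ set them equal to zero. These subspaces are local. In fact $Y_a'=\beta_aX_a'$, and $X_a'$ consists of the components $x_a$ of the solutions of
\[
(Tx)_b=0\quad\text{for }|b-a|\le R.
\]
The reason is that a finite interval through $X_a$ lies within this range, and $T$ is injective on it.

Let $T'$ be the restriction of $T$ to these subspaces, and $T''$ the operator on the quotients. Apart from a finite dimensional summand, $T''$ is a sum of finite intervals on which it is bijective. For large $a$ and $y\in Y_a/Y_a'$, the equation $T''x=y$ therefore has a unique solution supported within $R$ levels of $a$. The map $y\mapsto x$ is local. So $T''$ has a band inverse modulo finite matrices.

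It follows that $T''$ is Fredholm in every $k$-norm. It is also bijective on the quotient of the completion by the finite sequences. So its index is the same as its index on finite sequences.

The maps $\beta_a,\gamma_a$ identify all the $X_a'$ and $Y_a'$, $a\geq a_1$, with one vector space. This space is $\HH_j$. For $H_j(K^a)$ is spanned by the infinite intervals and by the intervals of type $(\,]$ cut at $Y_a$, and the latter classes die in $K^{a-R}$. With this identification,
\[
(T'x)_a=x_a-x_{a-1}\quad(a\ge a_1),\qquad x_{a_1-1}=0.
\]

For $v\in\HH_j$ and $a\ge a_1$, define $|v|_a$ to be the least norm of a simplicial cycle in $V_a$ which represents $v$ in $H_j(K^{a+1})$. The kernel of $X_a\to H_j(K^{a+1})$ is spanned by intervals of type $[\,)$. So it is also the kernel of the map to $H_j(W_{a+1}\cup\dots\cup W_{a+R})$, and is local. It meets $X_a'$ trivially. Thus $|v|_a$ is uniformly equivalent to the norms of $v$ in $X_a'$, $Y_a'$ and $Y_{a+1}'$.

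We have the growth estimate
\begin{equation}\label{growth}
|v|_b\le\mathrm{const}\cdot k_0^{|b-a|}\,|v|_a .
\end{equation}
To see this, prescribe $x_a=v\in X'_a$, and require $(Tx)_c=0$ for all $c$ within distance $R$ of the segment from $a$ to $b$. This is a solvable integral system in at most $m(|b-a|+2R+2)$ unknowns. Every solution has $x_b=v\in X_b'$. Now use Lemma \ref{cramer}.

\subsection{}

Put $\|v\|_a=k^a|v|_a$. The weight $k$ is \emph{regular} if for each $j$ there are a splitting $\HH_j=S_j\oplus S_j'$ and constants $c$ and $\theta<1$ such that, for $b\ge a\ge a_1$,
\begin{equation}\label{dich}
\|v\|_b\le c\,\theta^{b-a}\|v\|_a\quad(v\in S_j),\qquad
\|v\|_a\le c\,\theta^{b-a}\|v\|_b\quad(v\in S_j').
\end{equation}
The next lemma is a classical fact about exponential dichotomies; compare \cite{bg}. We include the proof.

\begin{lemma}\label{perron}
$T'$ is Fredholm in the $k$-norms if and only if \eqref{dich} holds for some splitting of $\HH_j$. Then $S_j=\{v:\sum_a\|v\|_a^2<\infty\}$, any complement will serve as $S_j'$, and the index of $T'$ is $\dim S_j-\dim\HH_j$.
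\end{lemma}

\begin{proof}
Let $\nabla$ be $T'$ with the component at $a_1$ omitted. Its image contains the finite sequences. Its kernel is the space $S$ of square summable constant sequences. So $T'$ is Fredholm if and only if $\nabla$ is onto, and then it has index $\dim S-\dim\HH_j$.

Suppose \eqref{dich} holds. Let $v\in S_j$ and $v'\in S_j'$ have $\|v\|_a=\|v'\|_a=1$. Then $\|v-v'\|_{a+q}\ge1$ for a fixed large $q$. Consecutive norms are uniformly equivalent, so $\|v-v'\|_a$ is bounded below. Thus the projection $\Pi$ on $S_j$ along $S_j'$ is uniformly bounded. Therefore $S=S_j$, and
\begin{equation}\label{green}
(Gy)_b=\sum_{a\le b}\Pi y_a-\sum_{a>b}(1-\Pi)y_a
\end{equation}
is a bounded right inverse of $\nabla$.

Conversely, let $\nabla$ be onto and let $S'$ be any complement of $S$. Then $\nabla$ is invertible on the sequences with $x_{a_1}\in S'$. On finite sequences its inverse is given by \eqref{green}. After conjugating to a fixed space, $\nabla$ depends continuously on $k$. So it remains invertible for slightly larger and slightly smaller weights. The three spaces are nested, so the inverses agree on finite sequences. Boundedness of \eqref{green} for the two nearby weights gives \eqref{dich}.
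\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume $\mathcal F$. Since $T''$ is Fredholm, $T$ is Fredholm exactly when $T'$ is. On finite sequences $T'$ has index $-\dim\HH_j$. So completion increases the index of $T$ by $\dim S_j$, and
\[
\chi(C_{(k)})=\chi(M)-\sum_j(-1)^j\dim S_j.
\]
Proposition \ref{red} gives the Fredholm criterion and the formula in (2).

By \eqref{growth}, every $k>k_0$ is regular with $S_j=0$, and every $k<1/k_0$ is regular with $S_j=\HH_j$. The regular set is open, and the $S_j$ decrease as $k$ increases. If two regular weights have the same $S_j$, then \eqref{dich} holds for all weights between them, with any fixed complements. So the regular set has at most $\nu+1$ components. This proves (2) and the sufficiency in (1).

The necessity follows from Proposition \ref{nec} and the symmetry between $k$ and $1/k$.
\end{proof}

\begin{remark}
In this setting $\mathcal F$ is equivalent to uniform tameness. One implication follows from Theorems \ref{B} and \ref{A}. For the other, write $T'=1-\sigma$ with $\sigma$ the shift. In high levels, $-\sum_{i=1}^q\sigma^{-i}$ inverts $T'$ up to an error which lowers levels by $q$, while $T''$ has a band inverse. For large $q$, the triangular operator $T$ therefore has a band inverse up to errors which lower levels.
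\end{remark}

\begin{remark}
Two phenomena appear which are absent for periodic ends. First, give $\mathbb R^n$ a cylindrical end, and attach capped tubes of increasing lengths which run outward over disjoint ranges of $\rho$. The slices are bounded and the depth is infinite. Second, build an end $T^2\times[0,\infty)$ from alternating runs, of increasing lengths, of product blocks and of mapping cylinders of one Anosov map with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. The exceptional set is the whole interval $[\lambda^{-1},\lambda]$.
\end{remark}

\section{Periodic coverings}\label{s4}

This section proves Theorem \ref{C}. The ends are handled independently and their contributions add, so we write the proof for one end.

\subsection{}

Identify a neighborhood of the end with a neighborhood of the positive end of $\bar N$. Let $z$ generate the covering group of $\bar N\to N$. After a bounded change, $\rho$ extends to $\bar N$ with $\rho\circ z=\rho+1$. As in \cite[Section 3.2]{mil}, the covering $\tilde M$ is given near the end by a homomorphism $r:\pi_1(\bar N)\to\pi$. Its existence is part of the hypothesis of periodicity, and we assume that $\ker r$ is normal in $\pi_1(N)$.

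Let $\Gamma$ be the image of $r$, and $B=C^*(\Gamma)$. Then $B\subset A$, and there is a conditional expectation $A\to B$ \cite{rie}. Let $\bar C$ be the chains of $\bar N$ with coefficients in the canonical $B$-bundle. The complexes $\bar C\otimes_BA$ and $C$ agree in high levels.

By normality, $z$ lifts to the $\Gamma$-covering of $\bar N$. It gives a chain automorphism $z$ of $\bar C$ which raises levels by one. This map is semilinear for an automorphism $\alpha$ of $B$, and is isometric in the unweighted norm. Thus $\bar C$ is a finite free complex over the twisted Laurent ring $B_\alpha[z,z^{-1}]$. Homomorphisms of finitely generated extended modules over this ring are band operators.

\begin{lemma}\label{taubes}
$C_{(k)}$ is Fredholm if and only if $\bar C_{(k)}$ has an adjointable contraction.
\end{lemma}

\begin{proof}
Projections onto the levels above a given one commute with $\partial$ modulo compact operators. So a contraction, tensored with $A$ and compressed to high levels, is a parametrix for $C_{(k)}$.

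Conversely, let $C_{(k)}$ be Fredholm. A compact operator has small norm on chains of high level. So by Lemma \ref{fred} there is $\epsilon>0$ with $\|\Theta c\|\ge\epsilon\|c\|$ for all such chains. The inclusion $\bar C\to\bar C\otimes_BA$ is isometric. The map $z/k$ is a semilinear unitary of $\bar C_{(k)}$ commuting with $\Theta$. Hence the inequality holds for every finite chain in $\bar C$. A self-adjoint operator on a Hilbert module which is bounded below is invertible, by functional calculus. Apply Lemma \ref{fred} again.
\end{proof}

\subsection{}

Let $h$ be a semilinear chain self-map of a finite $B$-complex $P$. Form the extended complex $Y=\bigoplus_{a\in\Z}Pz^a$. Let $U(xz^a)=(hx)z^{a-1}$, and let $\TT(h)$ be the mapping cone of $1-U$. If $h$ is a homotopy equivalence, the inclusion of $P$ in $\TT(h)$ is a quasi-isomorphism.

We recall a standard construction \cite{ran,hr}. Let $X$ be a finite free complex over $B_\alpha[z]$ or $B_\alpha[z,z^{-1}]$. Suppose it is equivalent over $B$ to $P$, with $z$ corresponding to $h$ up to homotopy. The map
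\[
xz^a\mapsto xz^{a+1}-(zx)z^a
\]
on the module extended from $X$ is injective with cokernel $X$. Replacing $X$ by $P$ in this resolution shows that $X[z^{-1}]$ is equivalent to $\TT(h)$ over the Laurent ring. In particular they are band equivalent.

\begin{lemma}\label{both}
Suppose $C$ is finitely dominated. Then $(M,\psi)$ is uniformly tame and $\bar C$ is finitely dominated over $B$. For all small $\epsilon$, the complexes $\bar C_{(\epsilon)}$ and $\bar C_{(1/\epsilon)}$ are contractible, and $\bar C\to\bar C_{(\epsilon,1/\epsilon)}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $C^+\subset\bar C$ be the chains on the union of the closed simplexes of level $\ge a$, for a large $a$. This is a finite free complex over $B_\alpha[z]$, and $C^+[z^{-1}]=\bar C$.

The subcomplex $C^+\otimes_BA\subset C$ has finite quotient, so it is finitely dominated. Its identity is therefore homotopic to a map with image in a finite subcomplex. In a basis of simplexes, $\partial$ has entries in $B$. Applying the conditional expectation to the entries of the homotopy gives a homotopy of the same kind on $C^+$. So $C^+$ is finitely dominated over $B$ \cite[Proposition 6.1]{hr}.

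It follows that $\bar C$ is band equivalent to a complex $\TT(h^+)$. On that complex the identity is band homotopic to the map induced by $U$, which lowers levels. By the observation after Definition \ref{tame}, there is a band homotopy $H^-$ from the identity of $\bar C$ to a level-lowering map $E^-$. Tensoring with $A$ and compressing to high levels proves uniform tameness.

Taking adjoints gives a level-raising map on the compactly supported cochains of $\bar N$, band homotopic to the identity. Poincar\'e duality is a band equivalence. So $\bar C$ also has a band homotopy $H^+$ from the identity to a level-raising map $E^+$.

For small $\epsilon$, the $1/\epsilon$-norm of $E^-$ and the $\epsilon$-norm of $E^+$ are less than $1$. Then $H^\pm(1-E^\pm)^{-1}$ are the required contractions. Finally, let $H$ be $H^-$ on levels $a\ge0$ and $H^+$ on levels $a<0$. Lemma \ref{push} applies to $H$ and $\bar C_{(\epsilon,1/\epsilon)}$, with $F$ the sum of the levels in a large symmetric range. This gives the remaining assertions.
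\end{proof}

\subsection{}

For a semilinear chain self-map $h$ of a finite complex, let $\|[h]\|$ be the infimum of the norms of the chain maps homotopic to $h$. This is submultiplicative. Put
\[
\rad(h)=\lim_{q\to\infty}\|[h^q]\|^{1/q}=\inf_q\|[h^q]\|^{1/q}.
\]
It does not depend on the inner product, and is invariant under conjugation by homotopy equivalences. We write $h^{-1}$ for a homotopy inverse.

\begin{definition}\label{hyp}
The translation is \emph{hyperbolic at $k$} if there is an equivalence over $B$ from $\bar C$ to a sum $P_<\oplus P_>$ of finite complexes, carrying $z$ up to homotopy to a sum $h_<\oplus h_>$ with
\[
\rad(h_<)<k,\qquad \rad(h_>^{-1})<1/k.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{C}]
Uniform tameness was proved in Lemma \ref{both}.

Suppose that $\bar D_k$ is Fredholm, so that $\bar C_{(k)}$ is contractible. Choose $\epsilon$ as in Lemma \ref{both}, with $\epsilon<k<1/\epsilon$. Intersection and sum give a $z$-equivariant exact sequence
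\[
0\to\bar C_{(\epsilon,1/\epsilon)}\to\bar C_{(\epsilon,k)}\oplus\bar C_{(k,1/\epsilon)}\to\bar C_{(k)}\to0 .
\]
Therefore $\bar C\to\bar C_{(\epsilon,k)}\oplus\bar C_{(k,1/\epsilon)}$ is a quasi-isomorphism.

Both summands are Fredholm: compress the contractions for the two weights to the two halves and add. Choose finite complexes $P_<$ and $P_>$ equivalent to the first and second summands. The resulting quasi-isomorphism $\bar C\to P_<\oplus P_>$ is a homotopy equivalence, since all the modules are projective.

Let $i:P_<\to\bar C_{(\epsilon,k)}$ and $p:\bar C_{(\epsilon,k)}\to P_<$ be adjointable inverse equivalences, and set $h_<=pzi$. Then $h_<^q$ is homotopic to $pz^qi$. The maps $p$ and $i$ are compact, so they can be approximated in norm by maps involving only finitely many levels. The map $z/k$ has norm at most $1$ on $\bar C_{(\epsilon,k)}$ and raises levels. Hence $k^{-q}\|pz^qi\|\to0$, and $\rad(h_<)<k$.

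The same argument applies to $kz^{-1}$ on $\bar C_{(k,1/\epsilon)}$, and gives $\rad(h_>^{-1})<1/k$. So the translation is hyperbolic at $k$.

Conversely, suppose it is hyperbolic at $k$. Then $\bar C$ is band equivalent to $\TT(h_<)\oplus\TT(h_>)$.

Consider the first summand. Some $h_<^q$ is homotopic to a map of norm less than $k^q$. So $U^q$ is band homotopic to a level-lowering chain map $U'$ of $k$-norm less than $1$. Thus $1-U^q$ is a homotopy equivalence of $Y_{(k)}$. Since
\[
1-U^q=(1-U)(1+U+\dots+U^{q-1})
\]
and the factors commute, $1-U$ is one too. Therefore $\TT(h_<)_{(k)}$ is contractible.

On the second summand, $U$ has a band homotopy inverse $U^-$, and $1-U$ is homotopic to $-U(1-U^-)$. A power of $U^-$ is band homotopic to a level-raising chain map of $k$-norm less than $1$. So $\TT(h_>)_{(k)}$ is contractible too. By Lemma \ref{taubes}, $\bar D_k$ is Fredholm.

It remains to compute the index. Tensor all the band complexes with $A$ before completing; the homotopies and estimates above persist. For a band complex $X$, the quotient $X_{(k)}/X$ is the direct sum of the complexes $X^{+\infty}$ and $X^{-\infty}$ of germs at the two ends.

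The Neumann series for $(1-U')^{-1}$ preserves chains with support bounded above. So $1-U'$ is invertible on $Y^{+\infty}$, and the preceding argument shows that $\TT(h_<)^{+\infty}$ is acyclic. In the same way $\TT(h_>)^{-\infty}$ is acyclic. Now use
\[
0\to\TT(h_>)\to\TT(h_>)_{(k)}\to\TT(h_>)^{+\infty}\oplus\TT(h_>)^{-\infty}\to0 .
\]
The middle term is contractible. So $\TT(h_>)^{+\infty}$ is quasi-isomorphic to the suspension of $P_>\otimes_BA$. The same is then true of $\bar C^{+\infty}=C_{(k)}/C$. Hence
\[
\chi(C_{(k)})=\chi(C)-\chi(P_>\otimes_BA),
\]
and Proposition \ref{red} completes the proof.
\end{proof}

\begin{remark}
Let $h$ represent $z$ on a finite model of $\bar C$. For $k>\rad(h)$ we can take $P_>=0$, and obtain Miller's value of the index. This threshold is exact. A noncontractible complex has $\|[1]\|\ge1$, so a splitting at $k$ with noncontractible $P_>$ forces $\rad(h)>k$. Otherwise it forces $\rad(h)<k$. Thus $k=\rad(h)$ is never a Fredholm weight.
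\end{remark}

\begin{remark}\label{band}
If $\bar N$ is itself a finitely dominated space, no condition on $\ker r$ is needed for large $k$. The telescope gives a level-lowering band homotopy over $C^*(\pi_1\bar N)$. Any homomorphism $r$ carries it to one over $A$, so Theorem \ref{B} applies.
\end{remark}

\section{Examples}\label{s5}

In this section we prove Theorem \ref{D}. All three examples use the same cobordism.

\subsection{}

Let $V$ be a closed connected oriented manifold of dimension $n-1\ge5$, with fundamental group $\kappa$. Let $u\in\Z\kappa$ be invariant under the involution $g\mapsto g^{-1}$.

Attach a trivial 2-handle to $V\times I$. Then attach a 3-handle along $u$ times the new 2-sphere; a framed attaching sphere is obtained by tubing together parallel copies. Call the result $W'$. The chains of $(W',V)$ over $\Z\kappa$ are equivalent to $u:\Z\kappa\to\Z\kappa$ in degrees $3$ and $2$.

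Let $W$ be the double of $W'$ along its upper boundary. It is a cobordism from $V$ to $V$. The two further handles have indexes $n-3$ and $n-2$, and boundary operator $\pm u$. Both inclusions of $V$ are isomorphisms on $\pi_1$. We use two properties.

\begin{enumerate}
\item[(W1)] The chains of $(W,V)$ are acyclic over any ring in which $u$ becomes a unit.
\item[(W2)] There are a spherical 2-cycle $c$ in the universal cover of $W$, and $\Z\kappa$-valued equivariant cochains $\xi,\eta$ of degrees $2,3$ vanishing on $\partial W$, such that $\xi(c)=1$ and $\xi\partial=u\eta$.
\end{enumerate}
For (W2), take the sphere of the 2-handle, and pull back the cochains dual to the two handles by the fold map $(W,\partial W)\to(W',V)$.

Let $f$ be an orientation preserving diffeomorphism of $V$, inducing $\alpha\in\operatorname{Aut}\kappa$. Let $L$ be a compact connected oriented manifold with boundary $V$ and fundamental group $\pi$. Write $r:\kappa\to\pi$ for the map induced by inclusion. With copies $W_a$ of $W$, form
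\[
M=L\cup W_0\cup_fW_1\cup_f\cdots .
\]
It has one periodic end, and $\pi_1(M)=\pi$. We choose the direction of gluing so that the holonomy on $W_a$ is $r\alpha^a$. Put $u_a=r\alpha^a(u)$.

If every $u_a$ is a unit in $\Z\pi$, then (W1) and Whitehead's theorem show that $L\to M$ is a homotopy equivalence. If every $u_a$ is a unit in $C^*(\pi)$, then $C_*(M;\psi)$ is equivalent to the finite complex $C_*(L;\psi)$.

\subsection{}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $\kappa\subset SU(2)$ be the binary icosahedral group, $g\in\kappa$ an element of order $6$, and
\[
u=g+g^{-1}-1.
\]
The augmentation of $u$ is $1$, while $u$ acts as zero on $\C^2$.

Following Newman \cite{new}, embed an acyclic 2-dimensional spine of the punctured Poincar\'e sphere in $S^n$. Let $L$ be the complement of an open regular neighborhood. By general position and Alexander duality, $L$ is contractible and $V=\partial L$ has fundamental group $\kappa$. Take $f$ to be the identity. Then every $u_a=1$, so $M$ is contractible.

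Multiply a periodic metric on $M$ by $(1+\rho)^2$, where $\rho$ increases by one in each period. The new metric is complete. Its curvature and all covariant derivatives of the curvature tend to zero at infinity, and its injectivity radius tends to infinity. So it has bounded geometry.

Let $\phi$ be any weight. The operator $D=d+\delta_\phi$ is essentially self-adjoint, and has the same symbol as $d+\delta$. By Anghel's criterion \cite[Theorem 2.1]{ang}, such an operator is Fredholm if and only if, for some $\epsilon>0$,
\begin{equation}\label{ang}
\|D\omega\|\ge\epsilon\|\omega\|
\end{equation}
for all compactly supported $\omega$ vanishing on some fixed compact set. Suppose that this holds.

Let $\mathcal E$ be the flat unitary bundle on the end given by $\kappa\subset SU(2)$. Choose finitely many smooth functions on $N$, supported in balls, whose squares sum to $1$. Lift them to functions $\chi_i$ on the end, each supported in a single ball. In the new metric $\sum_i|d\chi_i|^2\to0$ at infinity.

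The commutator $[D,\chi_i]$ is Clifford multiplication by $d\chi_i$, whatever $\phi$ may be. Also $\sum\chi_id\chi_i=0$. So for $\mathcal E$-valued forms we have the localization formula
\[
\sum_i\|D(\chi_i\omega)\|^2=\|D\omega\|^2+\int\sum_i|d\chi_i|^2\,|\omega|^2\phi^2dx .
\]
The flat bundle $\mathcal E$ is trivial on each ball, so \eqref{ang} applies to each $\chi_i\omega$. For $\omega$ supported far enough out we obtain $\|D\omega\|^2\ge\frac12\epsilon^2\|\omega\|^2$.

Let $M'$ be the double of $\bigcup_aW_a$ along $V$. Give it a metric and weight which agree with the given ones outside a compact set. The bundle $\mathcal E$ extends to $M'$. By Anghel's criterion, $D$ with coefficients in $\mathcal E$ is Fredholm on $M'$. So the weighted cohomology of $M'$ with these coefficients is finite dimensional.

But $u$ acts as zero on $\C^2$. By (W2), there is a class in $H^2(W,\partial W;\mathcal E)$ which is nonzero on the sphere $c$. Represent it by a closed form compactly supported in the interior of $W$. Its copies in the $W_a$ are square integrable for every weight. Evaluation on the spheres shows that they are linearly independent in de Rham cohomology. A smooth form which is the differential of a current is exact, so they are independent in weighted cohomology too. This is a contradiction.

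Finally, if the weighted cohomology of $M$ were finite dimensional, $\bar d$ would have closed range and $D$ would be Fredholm \cite[Section 2]{bl}.
\end{proof}

\subsection{}

We return to the periodic metric and to coefficients in $\psi$.

\begin{lemma}\label{unit}
Suppose the $u_a$ are invertible in $C^*(\pi)$. If $\bar D_k$ is Fredholm for some $k>0$, then the norms $\|u_a^{-1}\|$ are bounded.
\end{lemma}

\begin{proof}
Let $c_a,\xi_a,\eta_a$ be the copies in $W_a$ of the objects in (W2), with coefficients in $\psi$, extended by zero. The $k$-norm of $c_a$ is $O(k^a)$. The norms of $\xi_a$ and $\eta_a$ on $C_{(k)}$ are $O(k^{-a})$.

Write $1=\partial G+G\partial+\mathcal K$ on $C_{(k)}$, with $\mathcal K$ compact. Then
\[
1=\xi_a(c_a)=u_a\,\eta_a(Gc_a)+\xi_a(\mathcal Kc_a).
\]
The elements $\eta_a(Gc_a)$ are bounded. The last term tends to zero, since the supports of the $c_a$ go to infinity. So the inverses of the $u_a$ are bounded.
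\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2) and (3)]
Let $V$ be the connected sum of three copies of $S^1\times S^{n-2}$, so that $\kappa$ is free on generators $x,y,g$. Define
\[
\alpha(x)=x,\qquad\alpha(y)=y,\qquad\alpha(g)=xgy.
\]
This automorphism is realized by handle slides, and $\alpha^a(g)=x^agy^a$.

Every homomorphism $r$ from $\kappa$ to a finitely presented group $\pi$ comes from some $L$. Indeed, take the connected sum of the handlebody bounded by $V$ with a closed oriented $n$-manifold having fundamental group $\pi$. Then perform surgery on three interior circles to identify each generator with its image.

For (2), consider the permutations $\tau(i)=i+1$ and $s=(0\ 1)$ of $\Z$. They generate a group with solvable word problem. It embeds in a finitely presented group $\pi$ by Higman's theorem \cite{hig}. Set
\[
r(x)=(s\tau)^6,\qquad r(y)=\tau^{-6},\qquad r(g)=1,\qquad u=g+g^{-1}-1.
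\]
Then
\[
g_a=r\alpha^a(g)=(s\tau)^{6a}\tau^{-6a}=(0\ 1)(1\ 2)\cdots(6a-1\ \ 6a)
\]
has order $6a+1$, and $u_a=g_a^{-1}(g_a^2-g_a+1)$.

Modulo $t^2-t+1$ we have $t^6=1$. So $t^{6a+1}-1\equiv t-1$, which is a unit modulo $t^2-t+1$. Hence the two polynomials generate the unit ideal of $\Z[t]$, and $u_a$ is a unit in $\Z\pi$. Thus $M$ is homotopy equivalent to $L$.

On the other hand, the spectrum of $u_a$ contains
\[
2\cos\frac{2\pi a}{6a+1}-1,
\]
which tends to zero. Lemma \ref{unit} proves (2).

For (3), let $\pi=\Z$ with generator $t$, and set
\[
r(x)=t,\qquad r(y)=r(g)=1,\qquad u=4-x-x^{-1}+g+g^{-1}.
\]
As a function on the circle, $u_a=|1-t|^2+|1+t^a|^2$. It has no zeros, so $C_*(M;\psi)$ is finitely dominated. Its value at $t=e^{i\pi/a}$ tends to zero. Apply Lemma \ref{unit}.
\end{proof}

\subsection{}

Miller found no torsion-free $\pi$ for which the reduced index at large $k$ is nonzero, and considered this unlikely \cite[Section 4.2]{mil}. His construction does give such examples.

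Let $\pi$ be an infinite, torsion-free, finitely presented group with property (T), such as the level 3 congruence subgroup of $SL_3(\Z)$. Let $\Delta=\sum_s(2-s-s^{-1})$, summed over a finite generating set. There is a central projection $p\in A$, the Kazhdan projection, such that $\Delta p=0$ and $\Delta$ is invertible in $(1-p)A$ \cite{aw}.

In \cite[Section 4.2]{mil}, attach the 3-handle by $1+z\Delta$. The resulting $M$ satisfies $\mathcal G$. Over $A$, the two relative chain complexes occurring there are $1+z\Delta$ and $1+z^{-1}\Delta$ on $A[z]$, where $z^{-1}$ annihilates the constants. The second is invertible. The first is injective with cokernel $(1-p)A$. The exact sequences given there show that $C_*(M;\psi)$ is finitely dominated, with reduced Euler characteristic $-[p]$.

This class is nonzero. The canonical trace and the trivial character agree on free modules, but take the values $0$ and $1$ on $p$.

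\section{Discussion}\label{s6}

For a periodic end and trivial $\pi$, $\HH_j=H_j(\bar N;\C)$ when this is finite dimensional, and $|v|_a$ is comparable to $\|z^{-a}v\|$. So $S_j$ is the sum of the generalized eigenspaces of $z$ for the eigenvalues of modulus greater than $k$. The sum of these spaces is $P_>$. Theorems \ref{A} and \ref{C} then both reduce, by duality, to the formula of \cite{mrs}.

Lemma \ref{taubes} extends part of Taubes' Fredholm criterion \cite{tau} to twisted $C^*$-coefficients. Completions with different weights at the two ends are used in \cite{mrs} to compute jumps of the index. The mapping telescope and the two one-sided contractions in Section \ref{s4} come from Ranicki's work on Novikov rings \cite{ran,hr}. Miller \cite{mil} introduced them into this problem, together with the Neumann series which underlies Section \ref{s2}.

The intervals of Section \ref{s3} form the level set barcode of Carlsson, de Silva and Morozov \cite{csm}. Our depth is the boundary depth of Usher \cite{ush}. On compact manifolds, the relation between bars and small eigenvalues of the Witten Laplacian was established by Le Peutrec, Nier and Viterbo \cite{lnv}. There the parameter tends to infinity. In Proposition \ref{nec} it is fixed, and integrality supplies the uniformity, much as in L\"uck's approximation theorem \cite{luck}. The exceptional intervals are a dichotomy spectrum in the sense of Sacker and Sell \cite{ss}.

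The localization formula in Section \ref{s5} is the familiar one for Schr\"odinger operators \cite{sim}. Its use here is that the error term does not involve the weight. When the injectivity radius tends to infinity, a spectral gap at infinity passes to flat bundles on the end. Those bundles can have infinite dimensional cohomology although $M$ is contractible.

Two cases remain incomplete. We have not proved a converse to Theorem \ref{B} when the slices are unbounded or $\pi$ is infinite. Nor have we described the intermediate weights in those cases, except for periodic coverings. Theorem \ref{D} shows that an answer cannot depend only on the homotopy type of $M$.

\begin{thebibliography}{99}

\bibitem{aw} C. A. Akemann and M. E. Walter, \textit{Unbounded negative definite functions}, Canad. J. Math. \textbf{33} (1981), 862--871.

\bibitem{ang} N. Anghel, \textit{An abstract index theorem on non-compact Riemannian manifolds}, Houston J. Math. \textbf{19} (1993), 223--237.

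\bibitem{bg} A. Ben-Artzi and I. Gohberg, \textit{Dichotomy, discrete Bohl exponents, and spectrum of block weighted shifts}, Integral Equations Operator Theory \textbf{14} (1991), 613--677.

\bibitem{bot} M. B. Botnan, \textit{Interval decomposition of infinite zigzag persistence modules}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3571--3577.

\bibitem{bl} J. Br\"uning and M. Lesch, \textit{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem{bue} E. L. Bueler, \textit{The heat kernel weighted Hodge Laplacian on noncompact manifolds}, Trans. Amer. Math. Soc. \textbf{351} (1999), 683--713.

\bibitem{csm} G. Carlsson, V. de Silva and D. Morozov, \textit{Zigzag persistent homology and real-valued functions}, Proc. 25th Symposium on Computational Geometry, ACM, 2009, 247--256.

\bibitem{car} G. Carron, \textit{A counter example to the Bueler's conjecture}, arXiv:math/0509550.

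\bibitem{hig} G. Higman, \textit{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{hr} B. Hughes and A. Ranicki, \textit{Ends of Complexes}, Cambridge Univ. Press, 1996.

\bibitem{km} J. Kaminker and J. G. Miller, \textit{Homotopy invariance of the analytic index of signature operators over $C^*$-algebras}, J. Operator Theory \textbf{14} (1985), 113--127.

\bibitem{lnv} D. Le Peutrec, F. Nier and C. Viterbo, \textit{Bar codes of persistent cohomology and Arrhenius law for $p$-forms}, arXiv:2002.06949.

\bibitem{luck} W. L\"uck, \textit{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{mil} J. G. Miller, \textit{The Euler characteristic and finiteness obstruction of manifolds with periodic ends}, Asian J. Math. \textbf{10} (2006), 679--714; arXiv:math/0206088.

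\bibitem{mil2} J. G. Miller, \textit{On weighted $L^2$ cohomology}, arXiv:math/0606372.

\bibitem{mrs} T. Mrowka, D. Ruberman and N. Saveliev, \textit{Index theory of the de Rham complex on manifolds with periodic ends}, Algebr. Geom. Topol. \textbf{14} (2014), 3689--3700; arXiv:1310.4246.

\bibitem{new} M. H. A. Newman, \textit{Boundaries of ULC sets in Euclidean $n$-space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 193--196.

\bibitem{ran} A. Ranicki, \textit{Finite domination and Novikov rings}, Topology \textbf{34} (1995), 619--632.

\bibitem{rie} M. A. Rieffel, \textit{Induced representations of $C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

\bibitem{ss} R. J. Sacker and G. R. Sell, \textit{A spectral theory for linear differential systems}, J. Differential Equations \textbf{27} (1978), 320--358.

\bibitem{sim} B. Simon, \textit{Semiclassical analysis of low lying eigenvalues, I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

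\bibitem{tau} C. H. Taubes, \textit{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\bibitem{ush} M. Usher, \textit{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 57--129.

\end{thebibliography}
\end{document}
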